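\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rp}{{\mathbb R^+}}
\newcommand{\Rd}{{{\mathbb R}^d}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}
\newcommand{\nn}{{\bf n}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}
\newenvironment{proof}{{\sc Proof.}}{\hfill $\Box$\medskip}
\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Uniqueness and penalization of reflected diffusions\\
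with irregular coefficients in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the classical uniqueness theorems for nondegenerate It\^o equations with measurable drift to equations with normal reflection in an arbitrary convex domain of $\Rd$. Uniqueness in law holds if the diffusion matrix is continuous, or only VMO in the space variable. For $d=2$ it also holds if the matrix is measurable and independent of time. Pathwise uniqueness holds if the diffusion coefficient has a gradient in $\LL^{2d+2}_{loc}$. In all these cases the penalization method converges. For bounded domains and VMO coefficients we prove a weak rate ${\cal O}(n^{-\kappa})$, with an exponent independent of the modulus of continuity. For Sobolev diffusion coefficients we prove the strong rate ${\cal O}((\frac{\ln n}{n})^{1/4})$ if the drift is H\"older continuous at the points of the boundary.
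\end{abstract}

\subsection{Introduction}

Let $D$ be a nonempty open convex subset of $\Rd$, $d\ge2$, and let $x_0\in\bar D$. We consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\sigma(s,X_s)\,dW_s+\int_0^tb(s,X_s)\,ds+K_t,\quad t\in\Rp,
\end{equation}
in which $W$ is a $d$-dimensional Wiener process and $K$ keeps $X$ in $\bar D$ by pushing it along inward normals. We also consider its penalized version
\begin{equation}\label{pen}
X^n_t=x_0+\int_0^t\sigma(s,X^n_s)\,dW_s+\int_0^tb(s,X^n_s)\,ds-n\int_0^t(X^n_s-\Pi(X^n_s))\,ds,
\end{equation}
where $\Pi$ is the nearest point map onto $\bar D$. Throughout, $\sigma$ and $b$ are Borel functions on $\Rp\times\Rd$, $a=\sigma\sigma^*$, and
\begin{equation}\label{basic}
\|\sigma(t,x)\|+|b(t,x)|\le C(1+|x|),\qquad a\mbox{ is locally uniformly positive definite.}
\end{equation}

S\l omi\'nski \cite{sl} proved that $X^n\to X$ in law {\em provided that} (\ref{sde}) is unique in law, and in probability {\em provided that} it is pathwise unique. For Lipschitz coefficients he improved the estimates of Menaldi \cite{me} to the rate $(\ln n/n)^{1/4}$. This leaves two questions for irregular coefficients: when do the uniqueness hypotheses hold, and is there still a rate?

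For $D=\Rd$ the first question has three classical answers. To state them, put
\[
\osc(a;t,x,r)=\frac1{r^2|B(x,r)|^2}\int_t^{t+r^2}\!\!\int_{B(x,r)}\int_{B(x,r)}\|a(s,y)-a(s,z)\|\,dy\,dz\,ds
\]
and consider the following conditions.
\begin{description}
\item[(V)] $\osc(a;t,x,r)\to0$ as $r\to0$, locally uniformly in $(t,x)$. Every continuous $a$ has this property.
\item[(P)] $d=2$ and $\sigma$ does not depend on $t$.
\item[(S)] The weak derivative $\nabla_x\sigma$ belongs to $\LL^{2d+2}_{loc}(\Rp\times\Rd)$.
\end{description}
Uniqueness in law under (V) is due to Stroock and Varadhan \cite{sv1} for continuous $a$ and to Krylov \cite{k3} in general. Under (P) it is due to Krylov \cite{k1}. Pathwise uniqueness under conditions of type (S) goes back to Zvonkin \cite{zv} and Veretennikov \cite{ve}.

The results with reflection that we know of need regular coefficients or a regular boundary. Tanaka \cite{ta} treated convex domains, and Lions and Sznitman \cite{ls} more general ones, with Lipschitz coefficients. Constant or Lipschitz coefficients are also assumed in the work on oblique reflection at corners in \cite{vw,ck}. Stroock and Varadhan \cite{sv2} allowed continuous $a$, but in $C^2$ domains. Yang and Zhang \cite{yz} obtained pathwise uniqueness for bounded measurable drift when $\sigma=I$ and $\partial D$ is $C^3$. For $d=1$ see \cite{se,zh}.

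The usual proofs rest on $W^{1,2}_p$ estimates with large $p$, and these fail in convex domains. In a planar wedge of angle $\xi<\pi$ the harmonic function ${\rm Re}\,z^{\pi/\xi}$ satisfies the Neumann condition. Given $p>2$, its Hessian is not locally in $\LL^p$ if $\xi$ is close to $\pi$. Moreover, the corners of a convex domain may be dense in its boundary.

We prove that all three uniqueness theorems hold in {\em every} convex domain, and we give rates of convergence of (\ref{pen}).

Section 2 contains the main new estimate. A uniformly elliptic reflected It\^o process spends time ${\cal O}(r)$ within distance $r$ of $\partial D$. We show that this becomes ${\cal O}(r^{1+\kappa})$ when time is weighted by the oscillation of the normals at distance at most $r$ from the process.

In Section 3 we prove uniqueness in law under (V) or (P). Under (V), convexity gives a solution of the backward equation that is H\"older continuous of every order $\gamma<1$. Comparison with a half-space then loses a factor $r^{\gamma-1}$, which the gain $r^\kappa$ absorbs. For bounded domains and coefficients the same argument bounds the Wasserstein distance between $X^n_T$ and $X_T$ by a negative power of $n$.

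In Section 4 we prove pathwise uniqueness under (S), using a Zvonkin transformation that agrees with the identity to first order on $\partial D$. For bounded domains and coefficients we also show that
\[
\big\|\sup_{t\le T}|X^n_t-X_t|\big\|_q={\cal O}\big((\tfrac{\ln n}n)^{1/4}\big),\quad q\ge1,
\]
if $b$ is H\"older continuous at the points of $\partial D$. Inside $D$ it may be discontinuous everywhere.

A few words on notation. $B(x,r)$ is an open ball, $|K|$ is the variation of $K$, $E_\tau$ and $P_\tau$ denote conditioning on ${\cal F}_\tau$, and $\|\xi\|_q=(E|\xi|^q)^{1/q}$. We write $\cW(\xi,\xi')$ for the supremum of $E\varphi(\xi)-E\varphi(\xi')$ over $1$-Lipschitz functions $\varphi$. We put $\cL=\frac12\tr(a\nabla^2)+\la b,\nabla\ra$, and $\phi_r$ is a radial mollifier supported in $B(0,r)$. The letters $C,c$ denote positive constants which may change from line to line and never depend on $n$.

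\subsection{General results}

For $y\in\partial D$ let $\cN_y$ consist of the unit vectors $\nn$ with $\la z-y,\nn\ra\ge0$ for all $z\in\bar D$. A continuous adapted pair $(X,K)$ solves the Skorokhod problem for $Y$ if $X=Y+K$ is $\bar D$-valued, $K_0=0$ and $dK_t=\nn_t\,d|K|_t$, where $X_t\in\partial D$ and $\nn_t\in\cN_{X_t}$ for $d|K|$-almost all $t$. The solution exists and is unique \cite{ta,ce}, and (\ref{sde}) is understood in this sense. We also use solutions started at $(s,x)$. Under a regular conditional distribution given the past up to time $s$, a solution becomes a solution started at $(s,X_s)$.

Most of the work is done under the following condition.
\begin{description}
\item[(U)] For some $\Lambda\ge1$ we have $B(0,1)\subset D\subset B(0,\Lambda)$, $\Lambda^{-1}I\le a\le\Lambda I$ and $|b|\le\Lambda$.
\end{description}
Any bounded convex domain satisfies the first requirement after a translation and a dilation. We write {\bf(UV)} if, in addition, $\omega(r)=\sup_{\rho\le r}\sup_{t,x}\osc(a;t,x,\rho)\to0$ as $r\to0$. We shall use four known results.

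\begin{description}
\item[(A)] (Krylov \cite[Lemma 5.1]{k2}.) If $X=X_0+M+V$ is a continuous semimartingale with $d\la M\ra_t=\alpha_t\,dt$, and $g\ge0$ is Borel, then
\[
E\int_0^T(\det\alpha_t)^{\frac1{d+1}}g(t,X_t)\,dt\le C(d)\big(E\tr\la M\ra_T+(E|V|_T)^2\big)^{\frac d{2d+2}}\|g\|_{\LL^{d+1}}.
\]
\item[(B)] (Rozkosz and S\l omi\'nski \cite{rs}.) Equation (\ref{sde}) has a weak solution. If $\sigma_k,b_k$ satisfy (\ref{basic}) uniformly in $k$ and converge a.e.\ to $\sigma,b$, and the starting points converge, then the corresponding solutions are tight and their limit points solve (\ref{sde}).
\item[(C)] (S\l omi\'nski \cite[Theorem 2.1]{sl}.) $\|\sup_{t\le T}\dist(X^n_t,\bar D)\|_q\le C(\ln n/n)^{1/2}$ for $q\ge1$, $n\ge2$.
\item[(D)] Assume (UV) and fix $p=2d+5$. For $\mu\ge\mu_0$ and $g\in\LL^p(\Rp\times\Rd)$ the equation $\mu v-\partial_tv-\cL v=g$ has a unique solution $v=R_\mu g\in W^{1,2}_p$, and
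\[
\mu\|v\|_{\LL^p}+\mu^{1/2}\|\nabla v\|_{\LL^p}+\|\nabla^2v\|_{\LL^p}+\|\partial_tv\|_{\LL^p}\le C\|g\|_{\LL^p}
\]
(Krylov \cite{k3}). If $H$ is a half-space and $g\in\LL^p((0,1)\times H)$, then the equation $\partial_tw+\cL w=g$ has a solution with $w(1,\cdot)=0$, zero normal derivative on $\partial H$ and $\|w\|_{W^{1,2}_p}\le C\|g\|_{\LL^p}$ (Kim \cite{ki}, Dong, Kim and Zhang \cite{dkz}). The constants depend only on $d,\Lambda,\omega$.
\end{description}
For this $p$, the $W^{1,2}_p$ norm of $w$ controls the suprema of $|w|$ and $|\nabla w|$ and the $\frac12$-H\"older constant of $\nabla w$ in $x$. By (A) and approximation, It\^o's formula applies to such functions of the processes considered below.

Assume (U) for the rest of this section. We call $X$ {\em admissible} if $(X,K)$ solves the Skorokhod problem for $Y_t=x_0+\int_0^t\sigma_s\,dW_s+\int_0^tb_s\,ds$, where $\sigma_s,b_s$ are progressively measurable and obey the bounds in (U). Then
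\begin{equation}\label{mono}
\la y_t-X_t,dK_t\ra\ge0\quad\mbox{for every $\bar D$-valued process }y.
\end{equation}
For a solution of (\ref{pen}) we let $K^n$ be the penalization term, including its sign. Its direction at time $t$ belongs to $\cN_{\Pi(X^n_t)}$, so $(X^n,K^n)$ also satisfies (\ref{mono}).

Let $f(x)=\inf\{\lambda>0:x\in\lambda D\}$ and $\delta=1-f$. The function $f$ is convex, positively homogeneous and $1$-Lipschitz, and
\[
\delta(x)\le\dist(x,\partial D)\le\Lambda\delta(x),\quad x\in\bar D.
\]
Its subdifferential $\partial f$ is constant along open rays from $0$, and $\Lambda^{-1}\le|\xi|\le1$ for $\xi\in\partial f(x)$, $x\ne0$. For $y\in\partial D$ we have $\cN_y=\{-\xi/|\xi|:\xi\in\partial f(y)\}$.

Since $f$ has directional derivatives everywhere,
\[
\nabla(f*\phi_r)(x)=\int\frac{f(x-ry)-f(x)}r\,\nabla\phi_1(y)\,dy
\]
converges for every $x$, as $r\to0$, to some $f'(x)\in\partial f(x)$. Passing to the limit in It\^o's formula for $f*\phi_r$, we find for each admissible $X$ a continuous nondecreasing adapted process $A$ such that
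\begin{equation}\label{ito}
df(X_t)=\la f'(X_t),dX_t\ra+dA_t
\end{equation}
(compare Bouleau \cite{bo}).

\begin{lemma}\label{lbasic}
Let $\tau$ be a finite stopping time and $0<r\le1$. The constants below depend only on $d,\Lambda,q$.
\begin{enumerate}
\item[{\bf(i)}] If $X$ is admissible or solves (\ref{pen}), then on $\{\dist(X_\tau,\bar D)\le r\}$
\[
E_\tau\sup_{t\le r^2}|X_{\tau+t}-X_\tau|^q\le Cr^q,\qquad E_\tau(|K|_{\tau+r^2}-|K|_\tau)\le Cr,
\]
\[
E_\tau\int_\tau^{\tau+r^2}g(t,X_t)\,dt\le Cr^{d/(d+1)}\|g\|_{\LL^{d+1}}.
\]
\item[{\bf(ii)}] If $X$ is admissible, then $E_\tau(A_{\tau+r^2}-A_\tau)\le Cr$ and
\[
E_\tau\int_\tau^{\tau+r^2}\one_{\{\delta(X_t)\le\rho\}}\,dt\le C\rho r,\quad\rho>0.
\]
\item[{\bf(iii)}] Let $X$ be admissible, let $z\in\bar D$ be ${\cal F}_\tau$-measurable with $|z-X_\tau|\le6\Lambda r$, and let $\ell_t=X_\tau+tr^{-2}(z-X_\tau)$. Then $P_\tau(\sup_{t\le r^2}|X_{\tau+t}-\ell_t|<r)\ge c$.
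\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $x=\Pi(X_\tau)$. By (\ref{mono}),
\[
|X_t-x|^2\le r^2+2\int_\tau^t\la X_s-x,dY_s\ra+C(t-\tau),
\]
and the Burkholder--Davis--Gundy inequality gives the first bound. Taking $y_t=-\nn_t$ in (\ref{mono}) we get $\la X_t,dK_t\ra\le-d|K|_t$. Hence
\[
2(|K|_t-|K|_\tau)\le2|X_\tau||X_t-X_\tau|+2\int_\tau^t\la X_s,dY_s\ra+C(t-\tau),
\]
which gives the second bound. The third follows from (A). The two displays also show that $\sup_{t\le T}|X_t|$ and $|K|_T$ have moments of all orders, bounded in $n$.

(ii) The bound for $A$ follows from (\ref{ito}) and (i). By Tanaka's formula, the local time of the semimartingale $\delta(X)$ at any level then increases on $[\tau,\tau+r^2]$ by at most $Cr$ in conditional mean. Since $d\la\delta(X)\ra_t\ge c\,dt$ on $\{X_t\ne0\}$, the occupation formula gives the claim for $\rho\le1/2$. For larger $\rho$ it is trivial.

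(iii) Let $y_t=(X_{\tau+t}-\ell_t)/r$ and $w_t=1-|y_t|^2$, stopped when $w$ hits $0$. As $\ell_t\in\bar D$, reflection can only increase $w^2$. The remaining drift of $w^2$ is at least $r^{-2}(4\Lambda^{-1}(1-w)-Cw)\ge-\mu r^{-2}w^2$, for some $\mu=\mu(d,\Lambda)$. So $e^{\mu t/r^2}w_t^2$ is a submartingale, and the probability is at least $e^{-\mu}$.
\end{proof}

We measure how far the boundary is from being flat near $x$ by
\[
\vartheta(x,r)=\diam\bigcup\{\cN_y:\ y\in\partial D,\ |y-x|\le r\},
\]
with $\diam\emptyset=0$.

\begin{theorem}\label{flat}
There are $\kappa\in(0,1)$ and $C$, depending only on $d$ and $\Lambda$, such that every admissible process satisfies
\[
E\int_0^\infty e^{-t}\vartheta(X_t,r)\,dt\le Cr^{1+\kappa},\quad r>0.
\]
\end{theorem}
\begin{proof}
Let $\theta(x,r)=\diam\bigcup_{|y-x|\le r}\partial f(y)$, and put
\[
N(r)=\frac1rE\int_0^\infty e^{-t}\one_{\{\delta(X_t)\le r\}}\theta(X_t,r)\,dt,\qquad
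G(r)=E\int_0^\infty e^{-t}\one_{\{\delta(X_t)\le r\}}\,dA_t.
\]
The function $G$ is nondecreasing, and bounded by Lemma \ref{lbasic}(ii). Since $\vartheta(x,r)\le2\Lambda\one_{\{\delta(x)\le r\}}\theta(x,r)$, it suffices to prove that $N(r)\le Cr^\kappa$ for small $r$. We use the nonnegative convex functions $F_y(w)=f(w)-f(y)-\la f'(y),w-y\ra$. By (\ref{ito}), if $y=X_\tau$ then
\begin{equation}\label{breg}
F_y(X_t)=\int_\tau^t\la f'(X_s)-f'(y),dX_s\ra+A_t-A_\tau,\quad t\ge\tau.
\end{equation}

{\em Step 1: $G(r)\le CN(3r)$ for $r\le1$.} Let $\tau_0=0$ and
\[
\tau_{j+1}=(\tau_j+r^2)\wedge\inf\{t>\tau_j:|X_t-X_{\tau_j}|\ge r\}.
\]
Then $\tau_j\to\infty$, and $E_{\tau_j}(\tau_{j+1}-\tau_j)\ge cr^2$ by Lemma \ref{lbasic}(iii). On $\bar B(y,r)$ we have $|f'-f'(y)|\le\theta(y,r)$ and $F_y\le r\theta(y,r)$. So (\ref{breg}) and Lemma \ref{lbasic}(i) give
\[
E_{\tau_j}(A_{\tau_{j+1}}-A_{\tau_j})\le Cr\theta(X_{\tau_j},r)\le Cr^{-1}\theta(X_{\tau_j},r)E_{\tau_j}(\tau_{j+1}-\tau_j).
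\]
Only intervals with $\delta(X_{\tau_j})\le2r$ contribute to $G(r)$. On such an interval $\delta(X_t)\le3r$ and $\theta(X_{\tau_j},r)\le\theta(X_t,3r)$. Multiplying by $e^{-\tau_j}\one_{\{\delta(X_{\tau_j})\le2r\}}$, taking expectations and summing proves the claim.

{\em Step 2: $N(r)\le C(G(11r)-G(r))+Cr$ for $r\le1/12$.} Fix $s$ and suppose that $x=X_s$ satisfies $\delta(x)\le r$. Put $z=(1-6r)x$. By homogeneity $6r\le\delta(z)\le7r$, so
\[
\bar B(z,4r)\subset\{r<\delta\le11r\}\subset D.
\]
Homogeneity also gives $\theta(z,r)\ge\theta(z,(1-6r)r)=\theta(x,r)$. By Lemma \ref{lbasic}(iii), with conditional probability at least $c$ the point $y=X_{s+r^2}$ lies in $B(z,r)$.

On this event choose, measurably, $y'\in\bar B(z,r)$, $\xi\in\partial f(y')$ and a unit vector ${\bf e}$ such that $\xi-f'(y)=\lambda{\bf e}$ with $\lambda\ge\theta(z,r)/2$. Convexity gives
\[
F_y(w)\ge F_y(y')+\lambda\la{\bf e},w-y'\ra\ge r\theta(x,r)/2,\quad w\in B(z+3r{\bf e},r).
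\]
Let $\tau$ be the first exit time from $B(z,4r)$ after $s+r^2$, truncated at $s+2r^2$. By Lemma \ref{lbasic}(iii) again, $X_\tau\in B(z+3r{\bf e},r)$ with conditional probability at least $c$. As $K$ is constant on $[s+r^2,\tau]$, formula (\ref{breg}) yields
\[
E_{s+r^2}(A_\tau-A_{s+r^2})\ge cr\theta(x,r)-Cr^2.
\]
We have shown that
\[
\one_{\{\delta(X_s)\le r\}}r\theta(X_s,r)\le CE_s\int_s^{s+2r^2}\one_{\{r<\delta(X_t)\le11r\}}\,dA_t+Cr^2\one_{\{\delta(X_s)\le r\}}.
\]
Take expectations, integrate against $r^{-2}e^{-s}ds$, and apply Lemma \ref{lbasic}(ii) to the last term.

{\em Step 3.} For $r\le1/36$ the two steps give $G(r)\le C_1(G(33r)-G(r))+C_1r$. Hence
\[
G(r)\le\frac{C_1}{1+C_1}\,G(33r)+r.
\]
Iteration gives $G(r)\le Cr^\kappa$ for some $\kappa\in(0,1)$. By Step 2, $N(r)\le Cr^\kappa$.
\end{proof}

\begin{remark}{\rm
Step 3 is the hole-filling device of Widman \cite{wi}. Here it applies because the curvature that makes $A$ grow very near the boundary is also present at depth $r$, and the process gets there with probability bounded below.}
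\end{remark}

\subsection{Uniqueness and approximation of weak solutions}

Since $\sigma$ is invertible, the possible laws of $X$ depend on $\sigma$ only through $a$. In this section constants may also depend on $T$, $\omega$ and the exponents $\gamma,q$. The first lemma combines a perturbation argument in the spirit of Caffarelli \cite{ca} with the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{atw}.

\begin{lemma}\label{holder}
Assume (UV). Let $T>0$, $\gamma\in(0,1)$, and let $\varphi$ be $1$-Lipschitz. There is a continuous function $u$ on $[0,T]\times\bar D$ such that $u(T,\cdot)=\varphi$ and
\[
|u(s,x)-u(s,y)|\le C|x-y|^\gamma,
\]
and such that from every $(s,x)$ starts a solution $X'$ of (\ref{sde}) with $Eu(t,X'_t)=u(s,x)$ for all $t\in[s,T]$.
\end{lemma}
\begin{proof}
Let $a_k,b_k$ be mollifications of $a,b$ in $x$. They satisfy (UV) with the same $\Lambda$ and $\omega$. The equation with coefficients $a_k^{1/2},b_k$ has unique strong solutions $X^{s,x}$, which form a Markov family and are Lipschitz in $x$ in mean square \cite{ta}. Put $u_k(s,x)=E\varphi(X^{s,x}_T)$, and let $S<\infty$ be the supremum over $s$ of the $\gamma$-H\"older constant of $u_k(s,\cdot)$. We bound $S$ independently of $k$.

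Let $x,y\in\bar D$ and write $|x-y|=\lambda r$, where $\lambda\in(0,1)$ will be fixed below. Suppose first that $r\le1$ and $s'=s+r^2\le T$. For $L\ge2$ let $\bar a(t)$ be the mean of $a_k(t,\cdot)$ over $B(x,Lr)$. For $z\in\{x,y\}$ let $\bar X^z$ be the reflected process started at $(s,z)$ with coefficients $\bar a(t)^{1/2}$ and $0$, driven by the same Wiener process. By (\ref{mono}), It\^o's formula and Lemma \ref{lbasic}(i),
\begin{align*}
E|X^{s,z}_{s'}-\bar X^z_{s'}|^2&\le CE\int_s^{s'}\|a_k(t,X^{s,z}_t)-\bar a(t)\|\,dt+Cr^3\\
&\le Cr^2\big(L^{-2}+(L^{d+2}\omega(Lr))^{1/(d+1)}+r\big).
\end{align*}
The term $L^{-2}$ accounts for leaving $B(x,Lr)$. With a suitable $L=L(r)$ the right side is at most $r^2\eta(r)^2$, where $\eta(r)\to0$ as $r\to0$ and $\eta$ does not depend on $k$.

Next let $\tilde X$ start at $(s,y)$ and solve the equation of $\bar X^y$ with the additional drift $(\bar X^x_t-\tilde X_t)/(s'-t)$. The noise cancels in $\bar X^x-\tilde X$, and (\ref{mono}) gives $|\bar X^x_t-\tilde X_t|\le|x-y|(s'-t)/r^2$. So $\tilde X_{s'}=\bar X^x_{s'}$ and the added drift is bounded by $\lambda/r$. The Girsanov density $\cE$ which removes it satisfies $\|\cE-1\|_2\le C\lambda$. For $g=u_k(s',\cdot)$ we obtain
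\[
|Eg(\bar X^y_{s'})-Eg(\bar X^x_{s'})|=|E(\cE-1)(g(\bar X^x_{s'})-g(x))|\le C\lambda Sr^\gamma.
\]
By the Markov property,
\[
|u_k(s,x)-u_k(s,y)|\le Sr^\gamma(C\lambda+2\eta(r)^\gamma).
\]
Fix $\lambda$ with $C\lambda\le\lambda^\gamma/4$, and then $r_0\le1$ with $2\eta(r)^\gamma\le\lambda^\gamma/4$ for $r\le r_0$. For such $r$ the last bound is at most $\frac12S|x-y|^\gamma$.

If $r>r_0$ or $s+r^2>T$, then $|u_k(s,x)-u_k(s,y)|\le Cr\le C|x-y|^\gamma$, by boundedness of $D$ or by Lemma \ref{lbasic}(i), respectively. Thus $S\le\max(S/2,C)$, that is, $S\le C$.

The Markov property now gives $|u_k(s,x)-u_k(t,x)|\le C|t-s|^{\gamma/2}$. Hence a subsequence of $\{u_k\}$ converges uniformly to some $u$. Given $(s,x)$, take for $X'$ a limit point of $X^{s,x}$ along this subsequence and use (B).
\end{proof}

The next lemma says that two solutions have nearly the same law after a short time, provided the boundary nearby is nearly flat.

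\begin{lemma}\label{step}
Assume (UV). Let $0<\eps\le r\le1\le L$ and $\dist(x,\bar D)\le\eps$. Let $X$ solve (\ref{sde}) or (\ref{pen}) starting at $(s,x)$, and let $X'$ solve (\ref{sde}) starting at $(s,\Pi(x))$. Put $\varrho=P(\sup_{s\le t\le s+r^2}\dist(X_t,\bar D)>\eps)$. Then for every $q\ge1$
\[
\cW(X_{s+r^2},X'_{s+r^2})\le CrL^3\,\Theta^{1/4},\qquad\Theta=\vartheta(x,2Lr)+\eps/r+L^{-q}+\varrho.
\]
\end{lemma}
\begin{proof}
Write $\vartheta=\vartheta(x,2Lr)$ and $\epsilon=\eps/r$. Replace $X_t$ by $(X_{s+r^2t}-x)/r$, and transform $X'$, $D$ and $\cL$ accordingly. The new coefficients obey the same bounds and have modulus at most $\omega$. By Lemma \ref{lbasic}(i), $E|K|_1\le C$ and $E\sup_{t\le1}|X_t|^q\le C$, and likewise for $X'$. Let
\[
\tau=1\wedge\inf\{t:|X_t|\ge L\mbox{ or }\dist(X_t,\bar D)>\epsilon\}.
\]
Then $P(\tau<1)\le C\Theta$.

If $\bar B(0,2L)$ misses $\partial D$, then $K=0$ on $[0,\tau]$, and we let $H$ be any half-space containing this ball. Otherwise choose $y_0\in\partial D\cap\bar B(0,2L)$ and $\nn_0\in\cN_{y_0}$, and let $H=\{z:\la z-y_0,\nn_0\ra>-\epsilon\}$. In both cases $X_t\in\bar H$ for $t\le\tau$. When $K$ grows at a time $t\le\tau$, its direction $\nn_t$ belongs to $\cN_y$, where $y=\Pi(X_t)\in\bar B(0,2L)$. Since $\la y-y_0,\nn_t\ra\le0$, we have $\la y-y_0,\nn_0\ra\le\la y-y_0,\nn_0-\nn_t\ra\le4L\vartheta$. At such times, therefore,
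\begin{equation}\label{near}
|\nn_t-\nn_0|\le\vartheta,\qquad\dist(X_t,\partial H)\le4L\vartheta+2\epsilon.
\end{equation}

Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$, and let $\lambda\in(0,1]$. Cut $\varphi$ off between the spheres of radii $L$ and $2L$, extend the result from $\bar H$ by even reflection, and convolve with $\phi_\lambda$. We obtain a function $\psi$ with zero normal derivative on $\partial H$ such that
\[
|\psi-\varphi|\le3\lambda\ \mbox{ on }\bar H\cap\bar B(0,L),\qquad\|\psi\|_{W^2_p}\le CL^2/\lambda.
\]
Apply (D) with $g=-\cL\psi$ and add $\psi$ to the solution. This gives $w$ with $\partial_tw+\cL w=0$ in $(0,1)\times H$, $w(1,\cdot)=\psi$, zero normal derivative on $\partial H$, and $\|w\|_{W^{1,2}_p}\le CL^2/\lambda$. By It\^o's formula, (\ref{near}) and the H\"older continuity of $\nabla w$,
\[
|Ew(\tau,X_\tau)-w(0,X_0)|\le E\int_0^\tau|\la\nabla w(t,X_t),\nn_t\ra|\,d|K|_t\le CL^3\lambda^{-1}(\vartheta+\epsilon)^{1/2}.
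\]
Also
\[
|Ew(\tau,X_\tau)-E\varphi(X_1)|\le3\lambda+CL^2\lambda^{-1}P(\tau<1)^{1/2}.
\]
The same estimates hold for $X'$ with the same $w$, and $|w(0,X_0)-w(0,X'_0)|\le CL^2\lambda^{-1}\epsilon$. Hence
\[
|E\varphi(X_1)-E\varphi(X'_1)|\le6\lambda+CL^3\lambda^{-1}\Theta^{1/2}.
\]
As $\Theta\le5$, we may take $\lambda=(\Theta/5)^{1/4}$. Undoing the scaling gives the factor $r$.
\end{proof}

\begin{theorem}\label{weakrate}
Assume (UV).
\begin{enumerate}
\item[{\bf(i)}] Equation (\ref{sde}) is unique in law for every starting point.
\item[{\bf(ii)}] There is $\kappa_1>0$, depending only on $d$ and $\Lambda$, such that for every $T>0$ and any weak solutions $X^n$ of (\ref{pen}),
\[
\cW(X^n_T,X_T)\le Cn^{-\kappa_1},\quad n\ge1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\kappa$ from Theorem \ref{flat} and put $\gamma=1-\kappa/16$. Fix $T$ and a $1$-Lipschitz $\varphi$. Let $u$ be given by Lemma \ref{holder}, and extend it by $u(t,x)=u(t,\Pi(x))$. For a large integer $m$ put
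\[
r=(T/m)^{1/2},\quad t_j=jr^2,\quad L=r^{-\kappa/64},\quad\eps=r^{16},\quad R=4Lr.
\]
Let $Z$ be any solution of (\ref{sde}), or any solution of (\ref{pen}) with $n\ge r^{-80}$. We claim that
\begin{equation}\label{claim}
|E\varphi(Z_T)-u(0,x_0)|\le Cr^{\kappa/16}.
\end{equation}

Let $(\tilde X,\tilde K)$ solve the Skorokhod problem for $x_0+\int_0^\cdot\sigma(s,Z_s)\,dW_s+\int_0^\cdot b(s,Z_s)\,ds$. Then $\tilde X$ is admissible. In the first case $\tilde X=Z$. In the second, (\ref{mono}) gives $d|\tilde X-Z|^2\le2\dist(Z,\bar D)\,d|\tilde K|$, so by (C)
\[
\big\|\sup_{t\le T}|\tilde X_t-Z_t|\big\|_q\le C(\ln n/n)^{1/4}.
\]
As $\eps\ge n^{-1/5}$, the event $\{\sup_{t\le T}|\tilde X_t-Z_t|>\eps\}$ has probability ${\cal O}(r^q)$ for every $q$.

On $\{\dist(Z_{t_j},\bar D)\le\eps\}$ apply Lemma \ref{step} conditionally, with $x=Z_{t_j}$ and with $X'$ the solution from Lemma \ref{holder}. By Kantorovich duality and Jensen's inequality, the means of a $\gamma$-H\"older function of two random variables differ by at most its H\"older constant times $\cW^\gamma$. We have $\gamma/4\ge15/64$. So for large $q$ the terms $\eps/r$, $L^{-q}$ and $\varrho$, raised to the power $\gamma/4$, have mean ${\cal O}(r^3)$. Consequently
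\[
|Eu(t_{j+1},Z_{t_{j+1}})-Eu(t_j,Z_{t_j})|\le Cr^\gamma L^3E\vartheta(Z_{t_j},2Lr)^{\gamma/4}+Cr^3.
\]
By Lemma \ref{lbasic}(i), outside an event of probability ${\cal O}(r^3)$ we have $|\tilde X_t-Z_{t_j}|\le2Lr$ for all $t\in[t_j,t_{j+1}]$. Then $\vartheta(Z_{t_j},2Lr)\le\vartheta(\tilde X_t,R)$. Summing over $j$ and using $E\dist(Z_T,\bar D)\le Cr$, we get
\[
|E\varphi(Z_T)-u(0,x_0)|\le Cr^{\gamma-2}L^3E\int_0^T\vartheta(\tilde X_t,R)^{\gamma/4}\,dt+Cr.
\]
The integrand vanishes unless $\delta(\tilde X_t)\le R$. By H\"older's inequality, Theorem \ref{flat} and Lemma \ref{lbasic}(ii), the expectation is at most
\[
C(R^{1+\kappa})^{\gamma/4}R^{1-\gamma/4}\le CL^2r^{1+\kappa\gamma/4}.
\]
The total exponent of $r$ is
\[
\gamma-1+\frac{\kappa\gamma}4-\frac{5\kappa}{64}\ge\frac{(-4+15-5)\kappa}{64}>\frac\kappa{16},
\]
which proves (\ref{claim}).

(i) Letting $m\to\infty$ shows that every solution of (\ref{sde}) satisfies $E\varphi(X_T)=u(0,x_0)$. The same argument applies to solutions started at any $(s,x)$. Hence $E_s\varphi(X_T)=u(s,X_s)$ for every solution, and $u$ does not depend on the solution. This determines the finite-dimensional distributions.

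(ii) For large $n$ take $m=\lfloor Tn^{1/40}\rfloor$ in (\ref{claim}). This gives the claim with $\kappa_1=\kappa/1280$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $D$ be any convex domain. Assume (\ref{basic}) and either (V) or (P).
\begin{enumerate}
\item[{\bf(i)}] For every $x_0\in\bar D$ equation (\ref{sde}) has a weak solution, and the law of $(X,K,W)$ is unique.
\item[{\bf(ii)}] Let $X^n$ solve (\ref{pen}) with coefficients $\sigma_n,b_n$ which satisfy (\ref{basic}) uniformly in $n$ and converge a.e.\ to $\sigma,b$. Then $X^n\to X$ in law in $C(\Rp,\Rd)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Existence is contained in (B). Part (ii) follows from (i) and the conditional convergence theorem \cite[Theorem 3.1(i)]{sl} recalled in the Introduction, which allows such $\sigma_n,b_n$. By (A), $X$ spends zero time on $\partial D$. Thus
\[
K=\int_0^\cdot\one_{\partial D}(X)\,dX,\qquad W=\int_0^\cdot\sigma^{-1}(dX-b\,dt-dK),
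\]
and it suffices to determine the law of $X$.

{\em Step 1: localization.} We may assume that $B(0,1)\subset D$. For $R>|x_0|$ let $F$ be the map which folds $\Rd$ onto $[-R-1,R+1]^d$ by reflections in each coordinate. Replace $D$ by $D\cap B(0,R+1)$. Replace the coefficients by $\sigma(t,F(x))$, $b(t,F(x))$ for $t\le R$ and by $I$, $0$ for $t>R$. In case (P) keep $\sigma(F(x))$ for all $t$.

The new data satisfy (U) and inherit (P) and (S). For small $r$ the map $F$ sends $B(x,r)$ into $B(F(x),r)$, piecewise isometrically and at most $2^d$-to-one. So (V) turns into (UV).

Suppose that the new equation is unique in law from every $(s,x)$. By (B) its law depends continuously on $(s,x)$. A solution of the original equation solves the new one up to
\[
\tau_R=R\wedge\inf\{t:|X_t|\ge R\},
\]
and by concatenation it can be continued beyond $\tau_R$ as a solution of the new one. So its law up to $\tau_R$ is determined, and we let $R\to\infty$. In case (V), Theorem \ref{weakrate}(i) now finishes the proof.

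{\em Step 2: the planar case.} Assume (U) and (P). By Girsanov's theorem we may take $b=0$. We first note the elliptic version of (A):
\begin{equation}\label{ell}
E\int_0^Tg(X_t)\,dt\le C\|g\|_{\LL^2(D)},\quad g\ge0.
\end{equation}
Indeed, for smooth $g>0$ let $z$ be the smooth convex solution of $\det\nabla^2z=g^2$ in $B=B(0,2\Lambda)$ with zero boundary values \cite[Chapter 17]{gt}. Aleksandrov's estimate and convexity give $|z|+|\nabla z|\le C\|g\|_{\LL^2(B)}$ on $\bar D$, while $\cL z\ge g/\Lambda$. It\^o's formula and approximation of $g$ yield (\ref{ell}).

Let ${\cal H}$ be the space of $u\in W^2_2(D)$ whose normal derivative vanishes a.e.\ on $\partial D$. Extend $u\in{\cal H}$ to an element of $W^2_2(\R^2)$ and put $u_r=u*\phi_r$. Near $y\in\partial D$, in suitable coordinates, $D$ lies above the graph of a convex function $h$, and $y=(0,h(0))$. The size of the neighbourhood and the Lipschitz constant of $h$ can be taken independent of $y$. Every $\nn\in\cN_y$ is proportional to $(-k,1)$, with $k$ between the means $k_-$ and $k_+$ of $h'$ over $(-r,0)$ and $(0,r)$. Average the boundary condition $\la\nabla u(t,h(t)),(-h'(t),1)\ra=0$ over these intervals. The trace and Poincar\'e inequalities then give
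\[
|\la\nabla u_r(y),(-k_\pm,1)\ra|\le\frac Cr\int_{-r}^r|\nabla u(t,h(t))-\nabla u_r(y)|\,dt\le C\|\nabla^2u\|_{\LL^2(B(y,Cr))}.
\]
Thus $\la\nabla u_r(y),\nn\ra\to0$ uniformly in $y\in\partial D$ and $\nn\in\cN_y$. Also $u_r\to u$ uniformly and in $W^2_2$. Using (\ref{ell}) to pass to the limit in It\^o's formula for $u_r$, we get for every solution and every $\lambda>0$
\begin{equation}\label{res}
u(X_s)=E_s\int_0^\infty e^{-\lambda t}(\lambda-\cL)u(X_{s+t})\,dt.
\end{equation}
In particular $\lambda-\cL:{\cal H}\to\LL^2(D)$ is injective.

For surjectivity we use the Cordes--Talenti argument \cite{tal}. In a bounded convex domain $\Delta-1:{\cal H}\to\LL^2(D)$ is bijective and $\|\nabla^2u\|_{\LL^2}\le\|\Delta u-u\|_{\LL^2}$ (see \cite[Sections 3.1, 3.2]{gr}). With the Hilbert--Schmidt norm and $\mu=\tr a/\|a\|^2$ we have
\[
\|\mu a-I\|^2=1-2\det a/\|a\|^2\le1-c.
\]
Hence $2\mu\cL-1$ is bijective. The operator $\lambda-\cL$ is a compact perturbation of $(2\mu)^{-1}-\cL$, so it has index zero and is onto. By (\ref{res}), for continuous $g$ the Laplace transform of $t\mapsto E_sg(X_{s+t})$ is a function of $X_s$ which does not depend on the solution. This determines the law of $X$.
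\end{proof}

\begin{remark}{\rm
For $d\ge3$ some condition on $a$ is needed even when $D=\Rd$, by the example of Nadirashvili \cite{na}. The exponent $\kappa_1$ in Theorem \ref{weakrate} is small and we make no claim that it is optimal. It does not, however, deteriorate when $\omega$ tends to zero slowly.}
\end{remark}

\subsection{Strong solutions and rate of convergence for measurable drift}

By Poincar\'e's inequality, (S) implies (V). Given $\beta\in[0,1)$, we consider the condition
\begin{equation}\label{bhold}
|b(t,x)-b(t,y)|\le C|x-y|^\beta,\quad t\in\Rp,\ x\in\partial D,\ y\in\Rd.
\end{equation}
For $\beta=0$ it follows from (U). Constants may now also depend on $\sigma$ and on the constants in (\ref{bhold}).

Zvonkin's transformation \cite{zv} removes the drift, but in general it destroys convexity and tilts the direction of reflection. We use instead a transformation which is trivial on $\partial D$. It leaves a drift that is Lipschitz inside $D$, with a controlled blow-up of the constant at the boundary.

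\begin{lemma}\label{zvon}
Assume (UV) and (\ref{bhold}), and let $T>0$. There are $\Rd$-valued functions $v\in W^{1,2}_p((0,T)\times\Rd)$ and $\tilde b$ such that $\partial_tv+\cL v+b=\tilde b$ a.e.,
\begin{equation}\label{vsmall}
|v(t,x)|+\|\nabla v(t,x)\|\le\tfrac12\max(\delta(x),0),
\end{equation}
and, for $x\in\bar D$ and $y\in\Rd$, $y\neq x$,
\begin{equation}\label{btilde}
|\tilde b(t,x)-\tilde b(t,y)|\le C|x-y|\,(\delta(x)+|x-y|)^{\beta-1}.
\end{equation}
\end{lemma}
\begin{proof}
The maximum principle, and the interior version of the first estimate in (D) on cylinders of radius $\mu^{-1/2}$, give
\begin{equation}\label{sup}
\mu|R_\mu g|+\mu^{1/2}\|\nabla R_\mu g\|\le C\sup|g|.
\end{equation}
Choose a smooth partition of unity $\{\chi_k\}_{k\ge0}$ on $D$, with $\chi_k$ supported in $S_k=\{2^{-k-2}\le\delta\le2^{-k+1}\}$, $|\nabla\chi_k|\le C2^k$ and $\|\nabla^2\chi_k\|\le C4^k$. For a Borel function $g$ on $[0,T]\times D$, extended by zero, put $\|g\|_*=\sup|g|/\delta^\beta$. If $\|g\|_*<\infty$, let $v_k=R_{\mu4^k}(g\one_{S_k})$ and define
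\[
Vg=\sum_k\chi_kv_k,\qquad Ug=\sum_k\mu4^k\chi_kv_k,\qquad Jg=\sum_k\big(\nabla v_k\,a\nabla\chi_k+v_k\cL\chi_k\big).
\]
Since $|S_k|\le C2^{-k}$, (D) shows that the first series converges in $W^{1,2}_p((0,T)\times\Rd)$. In $D$ we have
\[
(\partial_t+\cL)Vg=Ug-g+Jg.
\]
The sets $S_k$ have bounded overlap, so (\ref{sup}) gives, with $C$ independent of $\mu$,
\begin{gather*}
\|Jg\|_*\le C\mu^{-1/2}\|g\|_*,\qquad|Vg|+\|\nabla Vg\|\le C\mu^{-1/2}\delta\|g\|_*,\\
|Ug|+\delta\|\nabla Ug\|\le C\mu^{1/2}\delta^\beta\|g\|_*.
\end{gather*}

Let $b^\sharp=\sum_k\chi_k\,(b*\phi_{2^{-k}})$. Comparing $b$ near $x$ with its value at a nearest boundary point $\bar x$, we see from (\ref{bhold}) that $\|b-b^\sharp\|_*\le C$ and $\|\nabla b^\sharp\|\le C\delta^{\beta-1}$. For large $\mu$ the equation $g-Jg=b-b^\sharp$ has a solution with $\|g\|_*\le C$, and $v=Vg$ satisfies (\ref{vsmall}). The required equation holds with $\tilde b=Ug+b^\sharp$ in $D$ and $\tilde b=b$ outside $D$.

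In $D$ we have $\|\nabla\tilde b\|\le C\delta^{\beta-1}$ and $|\tilde b-b|\le C\delta^\beta$. The first bound gives (\ref{btilde}) when $|x-y|\le\delta(x)/2$. Otherwise the second bound and (\ref{bhold}) show that both $\tilde b(t,x)$ and $\tilde b(t,y)$ are within $C|x-y|^\beta$ of $b(t,\bar x)$, and (\ref{btilde}) follows again.
\end{proof}

\begin{theorem}\label{strong}
Let $D$ be any convex domain. Assume (\ref{basic}) and (S).
\begin{enumerate}
\item[{\bf(i)}] Equation (\ref{sde}) is pathwise unique and has a strong solution $X$. The same holds for (\ref{pen}), and $X^n\to X$ in probability in $C(\Rp,\Rd)$.
\item[{\bf(ii)}] If (U) holds, then for all $T,\eta>0$ there is $\kappa_2>0$ such that
\[
\limsup_{n\to\infty}P\big(\sup_{t\le T}|X^n_t-X_t|>n^{-\kappa_2}\big)\le\eta.
\]
\item[{\bf(iii)}] If (U) holds and (\ref{bhold}) holds with some $\beta>0$, then for all $T>0$ and $q\ge1$
\[
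\big\|\sup_{t\le T}|X^n_t-X_t|\big\|_q\le C\Big(\frac{\ln n}n\Big)^{1/4},\quad n\ge2.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Assume first (U). Let $(X,K)$ solve (\ref{sde}). Let $(X',K')$ be a solution of (\ref{pen}), or a second solution of (\ref{sde}), with the same $W$. In the latter case $n$ is a free parameter. Put
\[
\eps_n=(\ln n/n)^{1/4},\qquad\zeta=T\wedge\inf\{t:\dist(X'_t,\bar D)\ge1\}.
\]
By (C), $P(\zeta<T)={\cal O}(\eps_n^q)$ for every $q$. Up to $\zeta$ only the values of $\sigma$ on a bounded set matter. Modifying $\sigma$ elsewhere as in Step 1 of the proof of Theorem \ref{main}, we may assume (UV).

{\em Step 1: a pathwise inequality.} Take $v,\tilde b$ from Lemma \ref{zvon}, and put $\Phi_t(x)=x+v(t,x)$ and $\tilde\sigma=(I+\nabla v)\sigma$. By (\ref{vsmall}), $\Phi_t$ maps $\bar D$ into itself, while outside $D$ it is the identity and $\nabla v=0$. So
\[
d\Phi_t(X_t)=\tilde b(t,X_t)\,dt+\tilde\sigma(t,X_t)\,dW_t+dK_t,
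\]
and likewise for $X'$. Let $Z_t=\Phi_t(X_t)-\Phi_t(X'_t)$. Then $\frac12|X-X'|\le|Z|\le\frac32|X-X'|$. When $K$ grows we have $\Phi_t(X_t)=X_t$, and similarly for $K'$. Moreover $\dist(\Phi_t(X'_t),\bar D)=\dist(X'_t,\bar D)$. Hence (\ref{mono}) gives
\begin{equation}\label{refl}
\la Z_t,dK_t-dK'_t\ra\le\dist(X'_t,\bar D)\,d|K|_t.
\end{equation}

As in X. Zhang \cite{xz}, we treat $\tilde\sigma$ by means of maximal functions. Since $\nabla\tilde\sigma\in\LL^{2d+2}_{loc}$, there is $h\in\LL^{2d+2}$ such that
\[
\|\tilde\sigma(t,x)-\tilde\sigma(t,y)\|\le|x-y|(h(t,x)+h(t,y))
\]
for $(t,x)$ and $(t,y)$ in $[0,T]\times\bar B(0,\Lambda+1)$ outside a null set. By (A) the processes spend zero time in that set. Put $\Gamma_t=\int_0^{t\wedge\zeta}(h(s,X_s)+h(s,X'_s))^2ds$.

Recall Khasminskii's lemma: if $I_t$ is the time integral of a nonnegative adapted process and $E_u(I_t-I_u)\le\eta$ for all $u\in[s,t]$, then $E_s(I_t-I_s)^k\le k!\,\eta^k$. By Lemma \ref{lbasic}(i) with $r=1$, applied to $h^2\one_{[u,t]}$, the quantity $E_u(\Gamma_t-\Gamma_u)$ is uniformly small when $t-u$ is small. So $\Gamma_T$ has all exponential moments, bounded in $n$.

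For $\eps\in[\eps_n,1]$ let $Q=\eps^2+|Z|^2$. Distinguishing the cases $|Z|\ge\eps$ and $|Z|<\eps$, one checks that
\[
|Z|^2(\delta(X)+|Z|)^{\beta-1}\le Q\,(\delta(X)+\eps)^{\beta-1}.
\]
It\^o's formula, (\ref{btilde}) and (\ref{refl}) now give, up to $\zeta$,
\[
dQ_t\le Q_t\big(C(\delta(X_t)+\eps)^{\beta-1}dt+4\,d\Gamma_t+dM_t\big)+2\dist(X'_t,\bar D)\,d|K|_t,
\]
where $M$ is a local martingale with $d\la M\ra\le16\,d\Gamma$. Let $\cE=\exp(4\Gamma+M-\frac12\la M\ra)$. Variation of constants and the bound $Q_s\ge\eps_n^2$ yield
\begin{equation}\label{key}
Q_t\le\Xi\,e^{C_0I_\eps(s,t)}Q_s,\quad s\le t\le\zeta,\qquad I_\eps(s,t)=\int_s^t(\delta(X_u)+\eps)^{\beta-1}du,
\end{equation}
where
\[
\Xi=\sup_{s\le t\le\zeta}\frac{\cE_t}{\cE_s}\cdot\Big(1+2\eps_n^{-2}|K|_T\sup_{t\le T}\dist(X'_t,\bar D)\Big).
\]
By (C) and the bounds on $\Gamma_T$, all moments of $\Xi$ are bounded uniformly in $n$ and $\eps$. Splitting the range of $\delta$ dyadically and using Lemma \ref{lbasic}(ii), we get for $0\le t-s\le1$
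\begin{equation}\label{occ}
E_sI_\eps(s,t)\le C\sqrt{t-s}\sum_{k\ge0:\ 2^{-k}\ge\eps/2}2^{-k\beta}.
\end{equation}

{\em Step 2: $\beta>0$.} The sum in (\ref{occ}) is bounded, so $I_\eps(0,T)$ has all exponential moments, uniformly in $\eps$. Taking $s=0$ and $\eps=\eps_n$ in (\ref{key}) gives $\|\sup_{t\le\zeta}|Z_t|\|_q\le C\eps_n$. By H\"older's inequality the event $\{\zeta<T\}$ also contributes ${\cal O}(\eps_n)$. This proves the estimate in (iii).

{\em Step 3: $\beta=0$.} For $\eps\le1/2$ the sum in (\ref{occ}) is at most $C\ln(1/\eps)$. Khasminskii's lemma with $k=4$ gives
\[
P\big(e^{C_0I_\eps(s,t)}>\eps^{-1/2}\big)\le C(t-s)^2.
\]
Fix an integer $m\ge T$ and put $t_j=jT/m$ and $\epsilon_j=\eps_n^{2^{-j}}$. Apply (\ref{key}) on $[t_j,t_{j+1}]$ with $\eps=\epsilon_j$. Outside an event of probability at most $C/m+o(1)$ as $n\to\infty$, we have $\zeta=T$ and, for all $j<m$,
\[
e^{C_0I_{\epsilon_j}(t_j,t_{j+1})}\le\epsilon_j^{-1/2},\qquad2\Xi\le\epsilon_j^{-1/2}.
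\]
In that case $|Z_{t_j}|\le\epsilon_j$ implies $|Z_t|^2\le\epsilon_j=\epsilon_{j+1}^2$ on $[t_j,t_{j+1}]$. Since $Z_0=0$, induction gives
\[
\limsup_{n\to\infty}P\big(\sup_{t\le T}|X_t-X'_t|>2\eps_n^{2^{-m}}\big)\le C/m,
\]
with $C$ independent of $m$. This is the estimate in (ii). If $X'$ solves (\ref{sde}), it shows that $P(\sup_{t\le T}|X_t-X'_t|>0)\le C/m$ for every $m$. So pathwise uniqueness holds under (U).

{\em Step 4: the general case.} Localize as in the proof of Theorem \ref{main}. By the Yamada--Watanabe theorem, the solution of the localized equation is a fixed nonanticipating functional of the driving Wiener process. Every solution of (\ref{sde}) can be continued beyond $\tau_R$ as a solution of the localized equation, so it equals this functional of $W$ up to $\tau_R$. Letting $R\to\infty$ gives pathwise uniqueness, and with (B) strong existence.

Equation (\ref{pen}) is the case $D=\Rd$ of (\ref{sde}) with another drift of linear growth, so it has a unique strong solution too. Convergence in probability follows from \cite[Theorem 3.1(ii)]{sl}.
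\end{proof}

\begin{remark}{\rm
Part (i) extends the theorem of \cite{yz}, for convex domains, from $C^3$ boundaries and $\sigma=I$ to arbitrary boundaries and Sobolev $\sigma$. Part (iii) gives the rate of \cite[Theorem 4.1(ii)]{sl} without Lipschitz continuity, though for nondegenerate $\sigma$ and bounded data. For example, $b$ may be any bounded Borel function times $\dist(x,\partial D)^\beta\wedge1$. For a general bounded drift we have only the weaker statement (ii), and we do not know whether $\kappa_2$ can be chosen independently of $\eta$.}
\end{remark}

\end{document}
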